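\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bsq}{{\vrule height .9ex width .8ex depth -.1ex }}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\step}[1]{\medskip\noindent{(#1)} }
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\Large\bf The Number of Pieces in Dissections of Hill Simplices}

\vspace*{.3in}
Claude. Autonomous unpublished manuscript

\vspace*{.3in}
{\bf Abstract}
\end{center}

Given unit vectors $v_1,\ldots,v_n \in \RR^n$ whose mutual inner products all equal $-w$, the Hill simplex $\sQ_n(w)$ is the convex hull of $0, v_1, v_1+v_2, \ldots, v_1+\cdots+v_n$. Hadwiger proved that it can be dissected into a cube. Sloane and Vaishampayan, generalizing a construction of Sch\"obi, dissected it into a rectangular box (a ``brick'') with at most $n!$ pieces. We show that the least number of pieces is $2^{\Theta(n)}$. Apart from polynomial factors it lies, for every $w$, between $1.07^n$ and $\kappa^n$, where $\kappa=(1+1/e)(1+e)^{1/e}=2.2175\ldots$. For dissections into the standard cube by translations and coordinate permutations we find the exact exponential rate, uniformly in $w$. When $w$ is fixed, the base is $\kappa$. For $w=0$ we show that other rotations strictly lower this base. We also prove that the Sloane--Vaishampayan dissection has fewer than $8.6^n$ pieces and can be computed in $O(n\log n)$ steps.

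\vspace{0.8\baselineskip}
Keywords: dissections, Hill simplices, orthoschemes, number of pieces, marriage theorem, Knothe map

\vspace{0.8\baselineskip}
2020 Mathematics Subject Classification: 52B45 (52A40, 05C70)

\section{Introduction}\label{Sec1}

Throughout, $n\ge2$, $-1<w<\frac1{n-1}$, and $\sQ_n(w)$ is the simplex described in the Abstract. Two cases have their own names: $\sP_n:=\sQ_n(\frac1n)$, and the orthoscheme
$$
\sO_n:=\sQ_n(0)=\{x\in\RR^n \mid 1\ge x_1\ge\cdots\ge x_n\ge0\}\,.
$$
Hill~\cite{Hill} for $n=3$, and Hadwiger~\cite{Had} in general, proved that these simplices are equidissectable with cubes. We ask how many pieces are needed.

Sch\"obi~\cite{Sch} turned $\sQ_3(w)$ into a triangular prism with three pieces. Tian, Vaishampayan and Sloane~\cite{TVS}, motivated by constant-weight codes, dissected $\sO_n$ into a brick with at most about $(n!)^2/2^n$ pieces. The main theorem of Sloane and Vaishampayan~\cite{SV} is an $n$-piece dissection of $\sQ_n(w)$ into a prism over a scaled copy of $\sP_{n-1}$. Repeating it, they reached a brick with at most $n!$ pieces, by a map computable in $O(n^2)$ steps. Campello and Vaishampayan~\cite{CV} later gave an efficient passage between bricks and cubes. We know of no earlier improvement on $n!$, and of no earlier lower bound that grows with $n$.

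We will show that the least number of pieces in a dissection of $\sQ_n(w)$ into a brick lies between
$$
\frac{1.076^{\,n}}{2n^{1/3}} \quad\mbox{and}\quad n^{O(1)}\kappa^n\,,
\qquad \kappa:=(1+1/e)(1+e)^{1/e}=2.2175\ldots\,,
$$
for every $w$ (Theorems \ref{ThBrick} and \ref{ThLow}). For a cube the answer must also depend on the elongation of the simplex,
$$
\rho:=\sqrt{\frac{1-(n-1)w}{1+w}}\,,
$$
and it is $2^{\Theta(n+|\log\rho|)}$ (Theorem \ref{ThOrder}).

The dissection of \cite{SV} can be carried out by translating the pieces and permuting their coordinates. For such motions our main result, Theorem \ref{ThMain}, is much sharper. It gives an explicit number $D=D(n,w)$ such that the best dissection into the standard cube has $D^{1+o(1)}$ pieces, over the whole range of $w$. For $\sO_n$, the minimum is within a polynomial factor of $\kappa^n$.

Section \ref{Sec2} contains our basic tool, which converts a ``fractional'' dissection into a true one. The main theorem is proved in Section \ref{Sec3}. Its construction is probabilistic and its pieces may be disconnected, so in Section \ref{Sec4} we show that the explicit convex pieces of \cite{SV} also number only $2^{O(n)}$. Section \ref{Sec5} gives the lower bound for arbitrary motions. One might guess that $\kappa$ is the correct base for arbitrary motions too, but Section \ref{Sec6} disproves this. We have not determined the base in that unrestricted problem.

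\vspace*{.1in}
\noindent{\bf Notation.}
We keep the conventions of \cite{SV}. A polytope is a finite union of $n$-dimensional simplices, possibly nonconvex or disconnected. A dissection of $A$ into $B$ with $N$ pieces divides $A$ into $N$ polytopes with disjoint interiors, whose images under suitable isometries divide $B$ in the same way. Reflections are allowed. We write $C:=[0,1]^n$ and $\one:=(1,\ldots,1)$, and $e_1,\ldots,e_n$ is the standard basis. The indicator function of $K$ is $\chi_K$; relations between such functions are meant almost everywhere. $G$ is the group of maps $x\mapsto\sigma x+b$, where $\sigma$ is a permutation matrix and $b\in\RR^n$, and $\Gamma_s$ is the subgroup with $b\in2^{-s}\ZZ^n$. Logarithms are natural, and implied constants are absolute unless $w$ is said to be fixed.

\section{The ``Matching Theorem''}\label{Sec2}

When dissections are composed, the numbers of pieces may multiply. The theorem of this section avoids this. It uses a chain of dissections only to correct small errors, at a cost polynomial in the length of the chain.

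A \emph{fractional dissection} of a polytope $A$, with error $\epsilon$, is a finite list of triples $(T_i,g_i,\omega_i)$. Here $T_i\subset A$ is a convex polytope, $g_i$ is an isometry with $g_iT_i\subset C$, and $\omega_i>0$. We require
$$
\Big|\sum_i\omega_i\chi_{T_i}-1\Big|\le\epsilon \ \mbox{ on } A\,,\qquad
\Big|\sum_i\omega_i\chi_{g_iT_i}-1\Big|\le\epsilon \ \mbox{ on } C\,.
$$
Its \emph{weight} is $W:=\sum_i\omega_i$.

Several ingredients of the proof below are borrowed. Comparing polytopes on the orbits of a discrete group is the idea behind the Two Tile Theorem of \cite{SV}; see also Lev and Liu~\cite{LL}. Laczkovich~\cite{Lac} applied the marriage theorem on orbits to square the circle, and Grabowski, M\'ath\'e and Pikhurko~\cite{GMP} obtained measurable equidecompositions from expansion. Our expansion estimate is a standard averaging argument (see Babai and Szegedy~\cite{BS}). Making small holes in the target is in the spirit of Zylev's cancellation theorem (see \cite{Bol}).

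\begin{theorem}\label{ThMatch}
Let $A\subset\RR^n$ be a polytope and let $s\ge\max(n,64)$ be a power of $2$. Assume the following.

{\rm (a)} $\chi_A-\chi_C=\sum_j(\chi_{K_j}-\chi_{h_jK_j})$, with at most $2^s$ terms. The $K_j$ are convex polytopes of diameter at most $2^s$, and the $h_j$ are isometries whose linear parts have entries in $2^{-s}\ZZ$. At most $s$ distinct $h_j$ lie outside $\Gamma_s$.

{\rm (b)} $A$ has a fractional dissection with weight $W$ and error $\frac12s^{-4}$, in which every $g_i$ lies in $\Gamma_s$ and the $T_i$ have at most $2^{s^3}$ facets altogether.

\noindent Then $A$ can be dissected into $C$ with $O(s^{20}W)$ pieces, each contained in some $T_i$. If all the $h_j$ lie in $G$, so do all the motions used.
\end{theorem}

\pf
Put $\delta:=s^{-4}$, $k:=3s^2$, $H:=2^{-k}\ZZ^n$ and $\Gamma:=\Gamma_k$.

\step{i} We first alter $C$ so that it has as many points as $A$ in almost every orbit of $\Gamma$. For a lattice $\Lambda$ write $F^\Lambda(x):=\sum_{y\in\Lambda}F(x+y)$. Let $q:=2^{k-s}$ and $H':=q^{-1}\ZZ^n=2^sH$.

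Fix an isometry $h\notin\Gamma_s$ occurring in (a), and let $F$ be the sum of the $\chi_{K_j}$ with $h_j=h$. When $x$ moves parallel to a coordinate axis, the number of points of $x+H'$ in $K_j$ changes by at most $1$ on each of at most $(2^{s+1}q)^{n-1}$ lines. Hence
$$
\max F^{H'}-\min F^{H'}\le 2^sn(2^{s+1}q)^{n-1}\le(s^{-6}q)^n\,,
$$
where the last step uses $q\ge2^{2s^2}$. Number the $(s^{-6}q)^n$ cubes of side $1/q$ that make up $[0,s^{-6}]^n$. From the $i$th cube take the set on which $F^{H'}\ge\min F^{H'}+i$. These sets form a polytope $U$, possibly empty, and for $F_0:=F-\chi_U$ the function $F_0^{H'}$ is constant.

Both $H'$ and its image under the linear part of $h$ are sublattices of index $2^{sn}$ in $H$. So $F_0^H$ and $(F_0\circ h^{-1})^H$ equal the same constant, and therefore
\begin{equation}\label{EqHole}
(F-F\circ h^{-1})^H=(\chi_U-\chi_{hU})^H\,.
\end{equation}
The sets $U$ and $hU$ have diameter at most $\delta/(8s)$, and there are at most $s$ choices of $h$. We can thus translate them by vectors of $H$ to mutually disjoint sets
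$$
U_h\subset[-\delta,0]\times[0,1]^{n-1}\,,\qquad V_h\subset[0,\delta]\times[0,1]^{n-1}\,,
$$
respectively. Form $C^*$ from $C$ by removing the $V_h$ and adding the $U_h$. Then $C^*$ can be dissected into $C$ with at most $s+1$ pieces.

The terms of (a) with $h_j\in\Gamma_s$ sum to zero on each $\Gamma$-orbit. Let $\mathsf A,\mathsf C,\mathsf C^*$ be the intersections of a generic orbit with $A,C,C^*$. By (a) and (\ref{EqHole}),
$$
|\mathsf A|=|\mathsf C^*|\le(1+\delta)|\mathsf C|\,.
$$

\step{ii} Next we thin out the fractional dissection. Put $M:=32s^{12}$, and take a Poisson number of copies of $(T_i,g_i)$, with mean $M\omega_i$, independently for each $i$. The facet hyperplanes of the $T_i$ make at most $2^{s^4+s}$ regions, and so do those of the $g_iT_i$. The number of copies covering a given region of $A$, or of $C$, is Poisson with mean in $M(1\pm\delta/2)$. By Chernoff's bound it falls outside $M(1\pm\delta)$ with probability at most $2e^{-M\delta^2/16}=2e^{-2s^4}$. With probability at least $\frac12$ there are at most $2MW$ copies in all. So we may fix a sample of at most $2MW$ copies for which all these covering numbers lie in $M(1\pm\delta)$.

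\step{iii} On a generic orbit we define three bipartite graphs.

The first joins $x\in\mathsf A$ to $g_ix\in\mathsf C$, once for each sampled copy with $x\in T_i$. All degrees lie in $M(1\pm\delta)$, so a set $X$ on either side has at least $(1-2\delta)|X|$ neighbors.

For the second, regard $\mathsf C$ as a subset of $\RR^n/\ZZ^n$. The finite group $\Gamma/\ZZ^n$ acts transitively on it. As generators take the transpositions and the translations by $\pm2^{-j}e_i$, $1\le j\le k$. Every element is a product of at most $t:=n(k+1)\le4s^3$ generators. Join each point of $\mathsf C$ to itself and to its images under the generators, in a second copy of $\mathsf C$. If $|X|\le\frac23|\mathsf C|$, the average of $|\gamma X\setminus X|$ over the group is $|X|(1-|X|/|\mathsf C|)\ge|X|/3$. Since
$|\gamma\gamma'X\setminus X|\le|\gamma X\setminus X|+|\gamma'X\setminus X|$,
some generator has $|\gamma X\setminus X|\ge|X|/(3t)$. Thus every set $X$ has at least $\min\{(1+\frac1{3t})|X|,\frac23|\mathsf C|\}$ neighbors.

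The third joins $x\in\mathsf C$ to $y\in\mathsf C^*$ when $x-y\in\ZZ\,\delta e_1$. Its components are complete bipartite graphs, with $1/\delta$ points of $\mathsf C$ and between $1/\delta-1$ and $1/\delta+1$ points of $\mathsf C^*$. Again a set $X$ on either side has at least $(1-2\delta)|X|$ neighbors.

Compose the three graphs to get a graph between $\mathsf A$ and $\mathsf C^*$. Since $\delta\le1/(16t)$, we have $(1-2\delta)^2(1+\frac1{3t})\ge1$. The neighborhood of a set $X$ on either side therefore satisfies
$$
|\sN(X)|\ge\min\{|X|,\,0.6|\mathsf A|\}\,.
$$
Suppose that $X\subset\mathsf A$ and $|\sN(X)|<|X|$. Then $Y:=\mathsf C^*\setminus\sN(X)$ has at most $0.4|\mathsf A|$ points, while $|\sN(Y)|\le|\mathsf A|-|X|<|Y|$. This is impossible, so Hall's marriage theorem gives a perfect matching.

\step{iv} It remains to obtain polytopal pieces. The simplex $2^{-k}\sO_n$ is a fundamental domain for $\Gamma$, and only finitely many $\gamma\in\Gamma$ map it to a set meeting $A\cup C\cup C^*$. Cut it by the preimages, under these $\gamma$, of the facet hyperplanes of $A$, $C$, $C^*$ and the $T_i$. As $x$ ranges over one open cell, the graphs on the orbit of $x$ do not change, provided the vertex $\gamma x$ is named $\gamma$. Choose one perfect matching for each cell.

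Label each matched edge by a path that produces it. The label records the sampled copy, the generator together with the integer translation that returns the point to $C$, and the multiple of $\delta e_1$. There are $2MW\cdot O(s^3)\cdot O(s^4)$ possible labels. Each determines an element of $\Gamma$, and the points of $A$ with a given label form a polytope inside one $T_i$. This dissects $A$ into $C^*$. Passing from $C^*$ to $C$ costs a further factor of at most $s+1$.~~~$\bsq$

\section{The main theorem}\label{Sec3}

Let $L$ be the linear map that multiplies $\one$ by $\rho$ and fixes $\one^\perp$ pointwise. The vectors $v_i:=\sqrt{1+w}\,Le_i$ have the required inner products, and are the ones chosen in \cite{SV}. We rescale the simplex to have volume $1$, obtaining
$$
Q:=\mu L\sO_n\,,\qquad \mu:=(n!/\rho)^{1/n}\,.
$$
We also put
$$
m:=\lfloor\mu\rfloor\,,\qquad \nu:=n+|\log\rho|\,,\qquad
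D:=(1+\mu\rho)\binom{n-1+m}{m}\,.
$$
Since $L$ commutes with permutations, $\mu L$ carries dissections by motions of $G$ to dissections by motions of $G$.

We need the chain of dissections from \cite{SV}, written in a single coordinate system. Set $x_{n+1}:=0$, and for $1\le k\le n$ let $f_k(x):=\sum_{i\le k}(x_i-x_{k+1})$ and
$$
A_k:=\{x\mid 1\ge x_1-x_{k+1}\ge\cdots\ge x_k-x_{k+1}\ge0\,,\ \ 0\le f_j(x)\le1 \mbox{ for } j>k\}\,.
$$
Then $A_n=\sO_n$. The gradients of the $f_j$ are orthogonal, so $A_1$ is a brick. Its edges have lengths $1/\sqrt{j(j+1)}$ ($j<n$) and $1/\sqrt n$, the last being parallel to $\one$. Let $\psi_k\in G$ be the map
$$
x\mapsto(x_k+1,x_1,\ldots,x_{k-1},x_{k+1},\ldots,x_n)\,,
$$
followed, if $k<n$, by subtraction of $\frac1{k+1}$ from each of the first $k+1$ coordinates.

\begin{lemma}[Sloane and Vaishampayan]\label{LemSV}
For $2\le k\le n$, the $k$ convex pieces $A_k\cap\{r\le f_k\le r+1\}$, $0\le r<k$, moved by $\psi_k^{-r}$, form $A_{k-1}$.
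\end{lemma}

\pf
The map $\psi_k$ raises $f_k$ by $1$ and fixes $f_j$ for $j>k$. It preserves the tube defined by $x_1\ge\cdots\ge x_k\ge x_1-1$ and $0\le f_j\le1$ ($j>k$). At a generic point of the tube, the numbers $y_i:=x_i-x_{k+1}$ ($i\le k$) are $k$ consecutive members of $\{y_1,\ldots,y_k\}+\ZZ$, and $\psi_k$ slides this window up by one place. Exactly one position of the window lies in $[0,1]$, and exactly one has its sum in $[0,1]$. So a generic orbit in the tube meets each of $A_k$ and $A_{k-1}$ once.~~~$\bsq$

\medskip
A \emph{shear} of a parallelepiped replaces one edge vector $a_i$ by $a_i+\tau a_j$, where $j\ne i$ and $|\tau|\le1$. It is carried out by one hyperplane cut and one translation.

\begin{lemma}\label{LemShear}
The brick $\mu LA_1$ can be turned into a unit cube by $O(\nu)$ shears, and into a translate of $C$ by $O(\nu^2)$ shears.
\end{lemma}

\pf
The group $SL_2(\RR)$ is connected, and the products of three shears fill a symmetric set with nonempty interior. So every matrix in a fixed compact subset is a product of boundedly many shears. Hence $O(1)$ shears suffice to multiply one edge of a brick by a number in $[1,2]$ and divide another by the same number. The edges of $\mu LA_1$ have lengths $\mu/\sqrt{j(j+1)}$ and $\mu\rho/\sqrt n$. Their product is $1$, and by Stirling's formula the absolute values of their logarithms sum to $O(\nu)$. Repeatedly pair an edge longer than $1$ with one shorter than $1$, and either transfer a factor $2$ or make one of them equal to $1$. This proves the first claim. A cube can be aligned with $C$ by $\binom n2$ rotations, each in the plane of two of its edges, and each costing $O(1)$ shears.~~~$\bsq$

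\medskip
The two lemmas give a chain of dissections from $\mu LA_k$ to $C$ by motions of $G$, with $O(\nu^2)$ convex pieces in all. A shear at most doubles the longest edge, so all diameters are at most $2^{O(\nu^2)}$. Adding up the steps of the chain, we see that
\begin{equation}\label{EqChain}
\mbox{each $\mu LA_k$ satisfies (a), with all $h_j\in G$, whenever $s\ge c_0\nu^2$,}
\end{equation}
where $c_0$ is a large absolute constant.

\begin{theorem}\label{ThMain}
Let $N_G$ be the least number of pieces in a dissection of $Q$ into $C$ by motions of $G$. For all $n$ and $w$,
$$
\frac{D}{16n^3}\ \le\ N_G\ \le\ O\big(\nu^{42}\,e^{\min(2n/\mu,\,3\sqrt n)}\,D\big)\,.
$$
In particular $N_G=D^{1+O(1/\sqrt n)}$, uniformly in $w$. If $w\le0$ is fixed, or if $w=1/n$, then $N_G$ is within a factor $n^{O(1)}$ of $\kappa^n$.
\end{theorem}

\pf
Put $\ell:=\mu\rho/n$. By Lemma \ref{LemSV}, $n$ pieces take $Q$ to the prism
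$$
A:=\mu LA_{n-1}=\Big\{x\ \Big|\ x_1\ge\cdots\ge x_n\ge x_1-\mu\,,\ \ 0\le\sum x_i\le n\ell\Big\}\,.
$$
We apply Theorem \ref{ThMatch} to $A$, taking for $s$ the least power of $2$ with $s\ge c_0\nu^2$. Let $p:=2^s$ and $E:=\{0,\frac1p,\ldots,\frac{p-1}p\}$.

\step{i} We construct a fractional dissection. For $0\le j<n$, let $A^{(j)}$ be the part of $A$ where exactly $j$ coordinates exceed $x_n+m$. Choose $\theta\in E$, $\xi\in E^j\times\{0\}^{n-j}$ and a permutation $\sigma$, uniformly and independently. Translate $A^{(j)}$ by $\theta\one+\xi$ and cut it along the unit grid. Move each part into $C$ by an integer vector, and then apply $\sigma$. We list all the parts arising from all $j$ and all outcomes, giving each the probability of its outcome as $\omega_i$. The motions lie in $\Gamma_s$, there are $2^{O(ns)}\le2^{s^3}$ facets, and $\sum\omega_i\chi_{T_i}=1$ on $A$.

\step{ii} We estimate $\sum\omega_i\chi_{g_iT_i}(y)$, which is the expected number of preimages of a generic point $y\in C$. Permuting the first $j$ coordinates among themselves, and the next $n-1-j$ among themselves, gives $j!\,(n-1-j)!$ copies of $A^{(j)}$. By symmetry each copy would make the same contribution. Their union $B_j$ is defined by
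$$
x_i-x_n\in[m,\mu]\ \ (i\le j)\,,\qquad x_i-x_n\in[0,m]\ \ (j<i<n)\,,\qquad 0\le\sum x_i\le n\ell\,.
$$
For fixed $\sigma$, the contribution of $B_j$ is $p^{-j-1}|B_j\cap(\sigma^{-1}y+\Lambda_j)|$, where $\Lambda_j$ is the lattice with basis $e_1/p,\ldots,e_j/p$, $e_{j+1},\ldots,e_{n-1}$, $\one/p$.

Put $\alpha:=\mu-m$. To count these lattice points, choose first the differences $x_i-x_n$ and then $x_n$. There are $p\alpha\pm1$ choices for each $i\le j$, exactly $m$ for each $j<i<n$, and $p\ell\pm1$ for $x_n$. So the expected number of preimages is at most
$$
\sum_j\frac{(\alpha+1/p)^j\,m^{n-1-j}\,(\ell+1/p)}{j!\,(n-1-j)!}
=\frac{(\mu+1/p)^{n-1}(\ell+1/p)}{(n-1)!}\,.
$$
Using $\max(\alpha-1/p,0)$ in the same way, it is at least $(\mu-1/p)^{n-1}(\ell-1/p)/(n-1)!$. Now $\mu^{n-1}\ell=(n-1)!$ and $\mu,\ell\ge2^{-O(\nu)}$. The error is therefore at most $2^{O(\nu)-s}\le\frac12s^{-4}$, and (b) holds.

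\step{iii} The weight is the expected number of parts. We count the cubes $z+C$, $z\in\ZZ^n$, whose interiors meet $A^{(j)}+\theta\one+\xi$. The differences $z_i-z_n$ ($j<i<n$) form a nonincreasing sequence in $\{0,\ldots,m\}$, which gives at most $\binom{n-1-j+m}m$ possibilities. The vector $(z_i-z_n-m)_{i\le j}$ is an integer point of $(\xi_1,\ldots,\xi_j)+2\sO_j-[0,1]^j$. The expected number of such points is $p^{-j}$ times the number of points of $p^{-1}\ZZ^j$ in $2\sO_j-[0,1]^j$, and so is at most
\begin{equation}\label{EqShift}
\vol\big(2\sO_j+[0,1+\tfrac1p]^j\big)
=\sum_k\binom jk\frac{2^k}{k!}\big(1+\tfrac1p\big)^{j-k}
\le2\sum_k\binom jk\frac{2^k}{k!}\,.
\end{equation}
(The volume has been expanded over the coordinate projections of $2\sO_j$, which are copies of $2\sO_k$.) Once all the differences are known, the condition on $\sum x_i$ leaves at most $\ell+2$ values of $z_n$. Since $\sum_j\binom jk\binom{n-1-j+m}m=\binom{n+m}{m+k+1}$, we obtain
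\begin{align*}
W&\le2(\ell+2)\sum_k\frac{2^k}{k!}\binom{n+m}{m+k+1}\\
&\le2(\ell+2)\binom{n+m}{m+1}\sum_k\frac{(2n)^k}{k!\,(m+2)\cdots(m+k+1)}\,.
\end{align*}
The factor before the last sum is at most $4nD$. The product $(m+2)\cdots(m+k+1)$ is at least $\mu^k$ and at least $k!$, so the sum is at most $e^{\min(2n/\mu,\,3\sqrt n)}$. By (\ref{EqChain}) and Theorem \ref{ThMatch}, $N_G=O(ns^{20}W)$. This is the upper bound.

\step{iv} For the lower bound, note that every piece has diameter at most $1$ in the maximum norm. It suffices to find $D/(16n^3)$ points of $Q$ at mutual distances greater than $1$ in that norm.

Let $m':=\max(m-1,0)$, and choose $\beta>1$ with $\mu-\beta m'\ge\frac12\min(\mu,1)$. Consider the points $x=L(\beta z+\tau\one)\in Q$, where $z$ is an integer vector with $m'\ge z_1\ge\cdots\ge z_n=0$, and $\tau$ is a multiple of $2/\rho$ in $[0,\frac12\min(\mu,1)]$. There are at least $\frac1n\binom{n-1+m}m$ choices of $z$. There are at least $\max\{1,\rho\min(\mu,1)/4\}\ge(1+\mu\rho)/(8n)$ choices of $\tau$; here, if $\mu>n$, we use $\mu\rho=n!/\mu^{n-1}\le1$. Keep only those $z$ for which $\sum z_i$ lies in the most frequent residue class modulo $2n$. At least $D/(16n^3)$ points remain, and they satisfy
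$$
x_i-x_n=\beta z_i\,,\qquad x_n=\rho\tau+\frac{(\rho-1)\beta}n\sum z_i\,.
$$
Compare two of them. If the sums $\sum z_i$ differ, then some $x_i-x_n$ differs by more than $2$. If the sums agree and the values of $\tau$ differ, then $x_n$ differs by at least $2$. Otherwise the two points differ by $\beta$ times a nonzero integer vector. In each case their distance exceeds $1$.

\step{v} Finally we estimate $D$. We have
$$
\binom{n-1+m}m\ge\frac n{\mu\rho}\prod_{i=0}^{n-2}\Big(1+\frac i\mu\Big)\,,\qquad
\mu\rho=(n!)^{1/n}\rho^{1-1/n}\,.
$$
Hence $D\ge\max\{\mu\rho,n/(\mu\rho)\}\ge e^{|\log\rho|/2}$. Also $D\ge n\prod_{i=0}^{n-2}(1+i/n)$ if $\mu\le n$, and $D\ge2^{n-1}$ if $\mu>n$. So $\nu=O(\log D)$, which gives $N_G=D^{1+O(1/\sqrt n)}$. In the two special cases $|\log\rho|=O(\log n)$, so $\mu=n/e+O(\log n)$. Then $2n/\mu$ is bounded, and Stirling's formula gives $\log D=n\log\kappa+O(\log n)$.~~~$\bsq$

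\medskip
If any brick will do, the dependence on $w$ disappears.

\begin{theorem}\label{ThBrick}
For every $w$, the simplex $\sQ_n(w)$ can be dissected into a brick with at most $n^{O(1)}\kappa^n$ pieces.
\end{theorem}

\pf
By \cite[Theorem 2]{SV}, $n$ pieces turn $\sQ_n(w)$ into a right prism over a scaled copy of $\sP_{n-1}$. For $n=2$ this is a brick. For $n\ge3$, apply Theorem \ref{ThMain} to the base.~~~$\bsq$

\medskip
\noindent{\bf Remarks.}
(i) The lower bound in Theorem \ref{ThMain} still holds if the motions may also change the signs of coordinates, since these preserve the maximum norm.

(ii) The number $n$ of pieces in the first step cannot be lowered uniformly in $w$. As $\rho\to\infty$, the ratio of the longest edge of $Q$ to the diameter of the prism $A$ tends to $n$.

\section{Dissecting $\sQ_n(w)$ with convex pieces}\label{Sec4}

Composing the dissections of Lemma \ref{LemSV} for $k=n,\ldots,2$ gives the dissection of $\sO_n$ into a brick found in \cite{SV}. Its image under $\sqrt{1+w}\,L$ is their dissection of $\sQ_n(w)$. The pieces are convex, and are indexed by those sequences $(r_n,\ldots,r_2)$, $0\le r_k<k$, that actually occur. For large $n$, very few of the $n!$ sequences do.

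\begin{theorem}\label{ThConvex}
The Sloane--Vaishampayan dissection of $\sQ_n(w)$ into a brick has fewer than $8.6^n$ pieces. The image of a point can be computed in $O(n\log n)$ steps.
\end{theorem}

\pf
We may take $w=0$. Let $x\in\sO_n$ be generic, with $x_{n+1}=0$. When $x$ has been moved into $A_k$, the numbers $y_1>\cdots>y_k$ in the proof of Lemma \ref{LemSV} are the fractional parts of $x_j-x_b$, $j\in J$. Here $J$ is a set of $k$ indices, listed in cyclic order starting after an index $b\notin J$. Indeed, this holds initially with $J=\{1,\ldots,n\}$ and $b=n+1$, and $\psi_k^{-1}$ sends $(y_1,\ldots,y_k)$ to $(y_2,\ldots,y_k,y_1-1)$. So stage $k$ amounts to the following.

\begin{quotation}
\noindent Step $k$. Compute
$$
F_k:=\sum_{j\in J}x_j-kx_b+|\{j\in J\mid j>b\}|\,,\qquad r_k:=\lfloor F_k\rfloor\,.
$$
Output $F_k-r_k$. Take as the new $b$ the element of $J$ in position $r_k$ (position $k$ if $r_k=0$), and delete it from $J$.
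\end{quotation}

The outputs for $k=n,\ldots,1$ are the final values of the $f_k$. Multiplied by the edge lengths, they are the coordinates in the brick. If we keep the running sum $\sum_{j\in J}x_j$, and store $J$ in a balanced tree with subtree sizes, each step costs $O(\log n)$.

To count the pieces, cut $\sO_n$ by the grid of mesh $1/u$, where $u:=\lceil n/2\rceil$. The number of cells is
$$
\binom{n+u-1}n\le(3/2)^n\,3^{u-1}\le(27/4)^{n/2}\,.
$$
At step $k$, both $J$ and $b$ are determined by $r_n,\ldots,r_{k+1}$. Given these and the cell containing $x$, the number $F_k$ is confined to an interval of length $2k/u\le4k/n$. The number of sequences arising from one cell is therefore at most
$$
\prod_{k=2}^n\big(\lceil4k/n\rceil+1\big)
\le\frac{5^n}2\prod_{j=1}^3\Big(\frac{j+1}{j+2}\Big)^{\lfloor jn/4\rfloor}
\le\frac{(5/2)^{3/4}}2\,120^{n/4}<120^{n/4}\,.
$$
The result follows, since $120\cdot(27/4)^2=5467.5<8.6^4$.~~~$\bsq$

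\section{A lower bound for arbitrary motions}\label{Sec5}

We now show that every piece of a dissection is exponentially small, however it is moved. The only properties of a brick that we use are convexity and central symmetry. The argument adapts Knothe's proof~\cite{Kno} of the Brunn--Minkowski inequality.

\begin{theorem}\label{ThLow}
Let $S$ be an $n$-simplex and $B$ a centrally symmetric convex polytope of the same volume. Put $\kappa_0:=(2e^2)^{1/3}3^{-3/4}=1.0765\ldots$. Then
$$
\vol(S\cap B)\le2n^{1/3}\kappa_0^{-n}\vol(S)\,.
$$
Consequently every dissection of $S$ into $B$ has at least $\kappa_0^n/(2n^{1/3})$ pieces.
\end{theorem}

\pf
After an affine map, $S=\{x\mid x_i\ge0,\ \sum x_i\le1\}$. Let $K:=S\cap B$, and assume $V:=\vol(K)>0$. Since $B$ is symmetric, $\vol(K-K)\le\vol(B-B)=2^n/n!$.

Let $X$ be the Knothe map from $(0,1)^n$ to the interior of $K$. Thus $X_i(u)$ is the $u_i$-quantile of the $i$th coordinate of a uniform point of $K$, given that the earlier coordinates are $X_1(u),\ldots,X_{i-1}(u)$. This map is triangular, and it is smooth off a closed null set. The derivatives $d_i:=\partial X_i/\partial u_i$ are positive, with $\prod_id_i=V$. Integrating by parts, and using $K\subset S$, we get
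\begin{equation}\label{EqMean}
\sum_i\int(1-u_i)\,d_i\,du\le\sum_i\int X_i\,du\le1\,.
\end{equation}
In particular the functions $\log d_i$ have integrable positive parts. Their sum is constant, so they are integrable.

The map $u\mapsto X(u)-X(\one-u)$ takes values in $K-K$. It is triangular and its $i$th component increases with $u_i$, so it is injective. By Jensen's inequality,
$$
\log\vol(K-K)\ge\sum_i\int\log\big(d_i(u)+d_i(\one-u)\big)\,du\,.
$$
Apply $\log(a+b)\ge t\log\frac at+(1-t)\log\frac b{1-t}$ with $t=u_i$. Writing $\varphi(t):=\frac32-t$, we find
\begin{align*}
\log\vol(K-K)&\ge\frac n2+2\sum_i\int u_i\log d_i\,du\\
&=\frac n2+3\log V-2\sum_i\int\varphi(u_i)\log d_i\,du\,.
\end{align*}
Now $\varphi$ is a probability density on $[0,1]$. Jensen's inequality and (\ref{EqMean}) give
$$
\sum_i\int\varphi(u_i)\log\frac{(1-u_i)d_i}{\varphi(u_i)}\,du\le-n\log n\,,
$$
while
$$
\int_0^1\varphi(t)\log\frac{\varphi(t)}{1-t}\,dt=\frac98\log3-\log2+\frac14\,.
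$$
Combining these with $n!\le e\sqrt n\,(n/e)^n$, we obtain
$$
3\log(n!\,V)\le n\Big(\frac94\log3-\log2-2\Big)+2+\log n=-3n\log\kappa_0+2+\log n\,.
$$
Since $e^{2/3}<2$, this is the first assertion. The second follows because each piece lies in the intersection of $S$ with a congruent copy of $B$.~~~$\bsq$

\begin{theorem}\label{ThOrder}
Uniformly in $w$, the least number of pieces in a dissection of $\sQ_n(w)$ is $2^{\Theta(n)}$ for a brick and $2^{\Theta(n+|\log\rho|)}$ for a cube. This holds whether or not the pieces are required to be convex.
\end{theorem}

\pf
The upper bounds come from Theorem \ref{ThConvex} and Lemma \ref{LemShear}, since each shear at most doubles the number of convex pieces. Any dissection has $N\ge2$ pieces, so Theorem \ref{ThLow} gives $n=O(\log N)$.

Suppose now that $Q$ is dissected into a unit cube. It has an edge of length $\mu\rho\sqrt n$, and each piece has diameter at most $\sqrt n$, so $N\ge\mu\rho$. It also lies in a slab of width $\mu\rho\sqrt n$. Such a slab meets any unit cube in volume at most $n\mu\rho$, so $N\ge1/(n\mu\rho)$. Hence $N\ge n^{-2}e^{|\log\rho|/2}$, and $|\log\rho|=O(\log N)$.~~~$\bsq$

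\medskip
\noindent{\bf Remark.}
For $\sO_n$ and a cube, at least $1.27^n$ pieces are needed when $n$ is large. Indeed, $\mu\sO_n$ contains $\binom{n+\lfloor2\mu/5\rfloor}n\ge1.55^n$ points of $\frac52\ZZ^n$. A unit cube lies in a ball of radius $\sqrt n/2$. By Poisson summation, $\sum_{j\in\ZZ}e^{-4(j-a)^2}$ is largest at $a=0$, so such a ball contains at most $(e^{4/25}\sum_je^{-4j^2})^n<1.217^n$ of these points.

\section{An alternative dissection of $\sO_n$}\label{Sec6}

The restriction on the motions in Theorem \ref{ThMain} cannot be removed.

\begin{theorem}\label{ThRot}
There is a constant $\kappa_1<\kappa$ such that $\sO_n$ can be dissected into a cube with $O(\kappa_1^n)$ pieces.
\end{theorem}

\pf
The unit grid cuts $2\sO_l$ into $l+1$ parts. We first show that in one fixed dimension a rotation does better, and then use this saving many times.

\step{i} Let $r:=4^6$, and fix $k=4^t\ge(2r)^r$. Let $R$ be the $t$th Kronecker power of the $4\times4$ orthogonal matrix with $-\frac12$ on the diagonal and $\frac12$ elsewhere. In any row of $R$, the entries in positions $a4^i+1,\ldots,(a+1)4^i$ sum to $\pm2^{i-t}$. Divide the $k$ positions into $r$ consecutive runs of equal length. Expanding the length of a segment in base $4$, we see that the sum over any initial segment of a run is at most $3/64$ in absolute value.

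Cut $2\sO_k$ according to the values of $z_a:=\lfloor rx_{ak/r}\rfloor$, $1\le a\le r$. This gives at most $(2r)^r\le k$ convex parts. On one part, the $a$th run of coordinates lies in a translate of $b_a\sO_{k/r}$, where $b_a:=(z_{a-1}+1-z_a)/r$ and $z_0:=2r-1$. We have $\sum b_a\le3$, and the vertices of $\sO_{k/r}$ are the indicator vectors of initial segments. So each coordinate of $Rx$ varies by at most $3\cdot6/64<\frac12$ on the part. Thus $R$, followed by a translation in $\frac12\ZZ^k$, moves each part into $[0,1]^k$.

\step{ii} Let $n$ be large and $w=0$, and put $d:=\lfloor\mu/2\rfloor$ and $\alpha:=\mu-2d$. The hyperplanes $x_i\in2\ZZ$ cut $Q=\mu\sO_n$ into \emph{blocks}, which are translates of
$$
\alpha\sO_j\times2\sO_{l_1}\times\cdots\times2\sO_{l_d}\,,\qquad j+l_1+\cdots+l_d=n\,.
$$
Call a block \emph{thin} if at least $0.03d$ of the $l_i$ vanish. The total volume of the thin blocks is the probability that $n$ independent uniform points of $[0,\mu]$ miss at least $0.03d$ of the $d$ intervals of length $2$. Each interval is missed with probability tending to $e^{-2e}<0.005$, and moving one point changes the number missed by at most $1$. By the bounded differences inequality~\cite{McD}, the volume is at most $e^{-cn}$ for a constant $c>0$. Fix $\eta\in(0,\frac1{10})$ with $(k\cdot k!)^\eta<e^{c/2}$.

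In a thin block, call the factor $2\sO_{l_i}$ \emph{special} if $i\le\eta n$ and $l_i=k$. Cut every special factor as in (i), and move its parts into $[0,1]^k$. Separate the resulting products from each other, and from the remaining blocks, by integer translations. Let $A$ be the polytope so obtained from $Q$. There are $2^{O(n)}$ products. Each has been moved by a permutation, then by one of at most $n$ matrices $R\oplus\cdots\oplus R\oplus I$, and then by an element of $\Gamma_1$. Together with (\ref{EqChain}), this shows that $A$ satisfies (a) for some $s=\Theta(n^2)$.

\step{iii} Define $p$ and $E$ as before. Translate the first $j$ coordinates of each block or product by a random vector of $E^j$. Then cut along the unit grid, move the parts into $C$ by integer vectors, and apply a random permutation. As in step (ii) of Theorem \ref{ThMain}, the expected number of preimages of a point of $C$ in an unaltered block lies between
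$$
\frac{\max(\alpha-1/p,0)^j}{j!}\prod_i\frac{2^{l_i}}{l_i!}
\qquad\mbox{and}\qquad
\frac{(\alpha+1/p)^j}{j!}\prod_i\frac{2^{l_i}}{l_i!}\,.
$$
These bounds enclose the volume of the block, and each sums over all blocks to $1+O(n/p)$. For an altered block, enlarge each part of a special factor to $[0,1]^k$. This shows that the upper bound remains valid after multiplication by $(k\cdot k!)^{\eta n}<e^{cn/2}$. Only thin blocks are altered, so we have a fractional dissection of $A$ with error $O(e^{-cn/2})$. It has $2^{O(ns)}$ facets, and (b) holds.

\step{iv} By (\ref{EqShift}), a block contributes at most $2e^{3\sqrt n}\prod_i(l_i+1)$ to the weight, and each special factor multiplies this bound by $k/(k+1)$. Let $\zeta:=e/(1+e)$, and regard $l_1,\ldots,l_d$ as independent random variables with
$$
\Pr(l_i=l)=(l+1)\zeta^l(1-\zeta)^2\,.
$$
For each block, $\prod_i(l_i+1)$ is at most the probability of $(l_1,\ldots,l_d)$ multiplied by $\zeta^{-n}(1-\zeta)^{-2d}\le n^{O(1)}\kappa^n$. Therefore
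$$
W\le e^{O(\sqrt n)}\kappa^n\Big[\Pr\big(\mbox{fewer than $0.03d$ of the $l_i$ vanish}\big)
+\big(1-\zeta^k(1-\zeta)^2\big)^{\lfloor\eta n\rfloor}\Big]\,.
$$
Since $\Pr(l_i=0)=(1+e)^{-2}>0.07$, both terms in brackets are exponentially small in $n$.

Theorem \ref{ThMatch} now dissects $A$ into $C$ with $O(\kappa_1^n)$ pieces, for some $\kappa_1<\kappa$. Each piece lies in a single block or product, so it can be moved back into $Q$ without further cuts.~~~$\bsq$

\medskip
This leaves a natural problem. If $N_n$ is the least number of pieces needed to turn $\sO_n$ into a cube, then $1.27\le N_n^{1/n}\le\kappa_1+o(1)$ for large $n$. Does $N_n^{1/n}$ converge, and if so, to what?

\end{document}
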